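\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\Oh}}
\newcommand{\ted}{\mathsf{ted}}
\newcommand{\dyck}{\mathsf{dyck}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\OPT}{\mathrm{OPT}}
\setlist{nosep,topsep=1ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{Bounded Weighted Edit Distance Beyond Strings: Dyck and Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Das, Gilbert, Hajiaghayi, Kociumaka, and Saha (STOC'23) proved that weighted string, tree, and Dyck edit distances can be computed in $\Oh(n+\poly(k))$ time, where $n$ is the input size, $k$ bounds the distance, and every edit costs at least one. For strings, the polynomial has since been reduced to $\tOh(k^3)$. For trees and for the Dyck language, the best bounds are $\tOh(k^6)$ and $\Oh(k^{12})$, and no lower bound has excluded $k^3$.

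We determine the combinatorial complexity of weighted Dyck edit distance. We give a deterministic $\Oh(n+k^6)$-time algorithm, and we reduce the minimum-weight triangle problem on $N$ vertices to a single instance with $n=\Oh(N)$ and $k=\Oh(\sqrt N)$. Under the Boolean matrix multiplication conjecture, the exponent $6$ is thus optimal for combinatorial algorithms. It is twice the exponent of the unweighted problem. Algebraic algorithms can lower it, but only as far as they can speed up minimum-weight triangle.

For weighted tree edit distance, we give a reduction from minimum-weight $5$-clique. Under the combinatorial clique conjecture, the known $\tOh(nk^2)$-time algorithm is optimal throughout the range $n^{1/3}\le k\le n$, and the exponent of $k$ in any $\Oh(n+\poly(k))$-time combinatorial algorithm is at least $5$.
\end{abstract}

\section{Introduction}

Comparing two strings, comparing two labeled trees, and repairing a sequence of parentheses are three classic applications of dynamic programming. The standard algorithms take quadratic time for the first task and cubic time for the other two, and they accept arbitrary edit costs. Much faster algorithms exist if the distance is at most a small threshold $k$; the model result is the $\Oh(n+k^2)$-time algorithm for unweighted strings~\cite{Mye86,LV88}. Das, Gilbert, Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS23} showed that running times of this shape survive the introduction of weights. They obtained $\Oh(n+k^5)$ for strings, $\Oh(n+k^{15})$ for trees, and $\Oh(n+k^{12})$ for the Dyck language.

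Their work raises the question of what the right exponents are, that is, for which thresholds these problems can be solved in linear time. For strings, the exponent is now known to be at most $3$~\cite{CKW23}. For the other two problems, all the evidence so far has been consistent with the answer $3$ as well. This is the exponent of the unbounded problems, and it is the correct combinatorial exponent for unweighted Dyck edit distance~\cite{dG26}.

We show that weights make both problems much harder than that. For Dyck edit distance, the combinatorial exponent is exactly $6$: the cubic dynamic program is essentially optimal already for $k=\Theta(\sqrt n)$, and we give a matching algorithm for all smaller $k$. For tree edit distance, the exponent is at least $5$, and the existing algorithms are essentially optimal for all $k$ outside the range $n^{1/6}<k<n^{1/3}$.

The obstacle to such lower bounds is the triangle inequality, which the $\Oh(n+\poly(k))$-time algorithms assume. It implies that undoing a perfect match never helps by itself, and this is what makes those algorithms possible. Our hard instances consist of many large gadgets, each matched perfectly up to a few edits. We arrange the weights so that an optimal solution nevertheless has to pick a constant number of gadgets and take them apart completely.

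\subsection{Related Work}

\paragraph{String Edit Distance:}
Cassis, Kociumaka, and Wellnitz~\cite{CKW23} compute the weighted edit distance in $\tOh(n+\sqrt{nk^3})\le\tOh(n+k^3)$ time.\footnote{The $\tOh(\cdot)$ notation hides polylogarithmic factors.} They also give a matching reduction from all-pairs shortest paths (APSP) for $\sqrt n\le k\le n$. Integer weights admit faster algorithms~\cite{GK25}.

\paragraph{Tree Edit Distance:}
Weighted tree edit distance can be computed in $\Oh(n^3)$ time~\cite{DMRW09}, and it is subcubic-equivalent to APSP~\cite{BGMW20,NPS25}. For bounded distances, Akmal and Jin~\cite{AJ21} gave an $\tOh(nk^2)$-time algorithm, and Das et al.~\cite{DGHKSS22} gave the first $\tOh(n+\poly(k))$-time one, both for unit costs. The best weighted algorithms are due to Kociumaka and Shahali~\cite{KS25}. They take $\Oh(nk^2\log n)$ time for arbitrary weights and $\Oh(n+k^6\log k)$ time under the triangle inequality. Hu, Nogler, and Saha~\cite{HNS26} proved clique-based lower bounds for the dynamic problem. The static lower bounds that we know of are at most cubic in $k$.

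\paragraph{Dyck Edit Distance:}
The weighted problem can be solved in $\Oh(n^3)$ time~\cite{AP72,Mye95}, and even the unweighted one is clique-hard~\cite{ABV15,Cha16}. For unit costs, the bound of $\Oh(n+k^{16})$ by Backurs and Onak~\cite{BO16} was improved by Fried et al.~\cite{FGK24} and recently by di Gravina~\cite{dG26}, who achieved $\Oh(n)+\tOh(k^3)$. With weights, the $\Oh(n+k^{12})$ bound of~\cite{DGHKS23} has not been improved.

\paragraph{Hardness Assumptions:}
The \emph{combinatorial clique conjecture} states that, for all $t\ge3$ and $\epsilon>0$, no combinatorial algorithm detects a $t$-clique in an $N$-vertex graph in $\Oh(N^{t-\epsilon})$ time. As usual, ``combinatorial'' informally means avoiding fast algebraic matrix multiplication. The case $t=3$ is equivalent to the Boolean matrix multiplication conjecture~\cite{VW18}, and the known savings there are subpolynomial~\cite{CLW26}. In contrast, the APSP hypothesis was recently refuted by algebraic methods~\cite{AV26}. The min-plus product of two $N\times N$ matrices with polynomially bounded integer entries now takes $\Oh(N^{2.9964})$ time~\cite{SY26}. We therefore state our lower bounds as reductions, which remain meaningful for all algorithms.

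\subsection{Our Contribution}

We follow the setting of~\cite{DGHKS23}. A \emph{weight function} $w$ on $\Sigma\cup\{\eps\}$ satisfies $w(a,a)=0$ and $w(a,b)\ge1$ for $a\ne b$. Deleting $a$ costs $w(a,\eps)$, inserting $b$ costs $w(\eps,b)$, and changing $a$ to $b$ costs $w(a,b)$; each symbol is edited at most once. We call $w$ a \emph{quasimetric} if it satisfies the triangle inequality, and a \emph{metric} if it is also symmetric. On an alphabet of parentheses, a \emph{skewmetric} is a quasimetric with $w(a,b)=w(\rev b,\rev a)$, where $\rev a$ is the complement of $a$ and $\rev\eps=\eps$. Weights are accessed through a constant-time oracle. The value $\dyck^w_{\le k}$ equals the weighted Dyck edit distance $\dyck^w$ if that is at most $k$, and $\infty$ otherwise; $\ted^w_{\le k}$ is defined likewise.

\begin{theorem}\label{thm:alg}
For a string $X$ of length $n$, a positive integer $k$, and a skewmetric $w$, the value $\dyck^w_{\le k}(X)$ can be computed deterministically in $\Oh(n+k^6)$ time. Given an $\Oh(N^\mu)$-time algorithm for the min-plus product of $N\times N$ matrices, it can be computed in $\Oh(n)+\tOh(k^{3+\mu})$ time.
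\end{theorem}

In the \emph{minimum-weight $t$-clique} problem, the input is a complete $t$-partite graph with integer edge weights in $[0\dd W]$. The goal is to choose one vertex from each part so that the total weight $\OPT$ of the edges between them is minimum. The case $W=1$ captures clique detection.

\begin{theorem}\label{thm:dyck}
Minimum-weight triangle with $N$ vertices per part reduces in $\Oh(N)$ time to computing $\dyck^w_{\le k}(X)$, where $|X|=\Oh(N)$, $k=\Oh(\sqrt N)$, and $w$ is a symmetric skewmetric.
\end{theorem}

\begin{theorem}\label{thm:tree}
Let $1\le q,m\le N$. Minimum-weight $5$-clique with parts of sizes $q,m,N,N,N$ reduces in $\Oh(qmN)$ time to computing $\ted^w_{\le k}(F,G)$, where $F$ and $G$ have $\Theta(qmN)$ nodes, $k=\Theta(N)$, and $w$ is a quasimetric. If $q=1$, then $w$ can be taken to be a metric.
\end{theorem}

In both reductions, an oracle query takes constant time given access to the graph, and the weights are rationals with a common denominator $\poly(N,W)$.

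\begin{corollary}\label{cor:main}
Assume the combinatorial clique conjecture, and let $0<\epsilon<1$. No combinatorial algorithm computes
\begin{enumerate}[label=(\alph*)]
\item $\dyck^w_{\le k}$ for skewmetrics in $\Oh(n+k^{6-\epsilon})$ time, or in $\Oh(n^{3-\epsilon})$ time for $k=\Theta(n^\kappa)$ with any fixed $\kappa\in[\frac12,1]$;
\item $\ted^w_{\le k}$ for quasimetrics in $\Oh(n+k^{5-\epsilon})$ time, or in $\Oh(nk^{2-\epsilon})$ time for $k=\Theta(n^\kappa)$ with any fixed $\kappa\in[\frac13,1]$. For $\kappa\ge\frac12$, the latter holds already for metrics.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem~\ref{thm:dyck}, because the threshold may be raised freely. For (b), choose $q,m\le N$ with $qm=\Theta(N^{1/\kappa-1})$, taking $q=1$ if $\kappa\ge\frac12$. Splitting two of the five parts turns a $5$-clique instance with $N$ vertices per part into $\Oh(N^2/(qm))$ instances of Theorem~\ref{thm:tree}. Solving each in $\Oh(nk^{2-\epsilon})$ time takes $\Oh(N^{5-\epsilon})$ time in total. The bound $\Oh(n+k^{5-\epsilon})$ is the case $\kappa=\frac13$.
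\end{proof}

For unrestricted algorithms, let $\tau$ be the exponent of minimum-weight triangle. The best exponent for weighted Dyck edit distance then lies between $2\tau$ and $3+\mu$. By~\cite{SY26}, it is below $5.9965$ when the weights are multiples of $1/\poly(k)$. Unconditionally, $\Omega(k^4)$ oracle queries are necessary, because triangle detection has to read $\Omega(N^2)$ edges and each of our weights depends on at most one edge. We also show that the triangle inequality in Theorem~\ref{thm:alg} cannot be dropped: without it, the problem is as hard as minimum-weight triangle on $\Theta(n)$ vertices already for $k=19$ (Proposition~\ref{prp:nonmetric}).

We do not settle the tree problem completely. The exponent of $k$ remains between $5$ and $6$ for quasimetrics, and between $4$ and $6$ for metrics. Our reductions also use large alphabets and fractional weights, so they say nothing about unit costs.

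\subsection{Overview}

\subsubsection{Weighted Dyck Edit Distance}

\paragraph{Algorithm.}
The kernel of~\cite{DGHKS23} has length $\Oh(k^4)$, and the $k^{12}$ bound comes from running the cubic algorithm on all of it. We instead split it along the trapezoids of~\cite{BO16,FGK24}. This leaves $\Oh(k^3)$ independent computations on $\Oh(k)$ positions each, and further computations on $\Oh(k^2)$ positions in total. Both groups take $\Oh(k^6)$ time. The algorithm is simple; the main work is to show that it cannot be improved.

\paragraph{Lower Bound.}
A string within distance $k$ of the Dyck language has only $\Oh(k)$ mismatched peaks, so we must fit $N=k^2$ vertices into $\Oh(k)$ peaks. A peak consists of $\Theta(k)$ nested, perfectly matched pairs, representing $k$ vertices, around two unmatched letters. Three vertices can interact only if the pairs of their peaks are broken. This takes $\Theta(k)$ edits and can save only $\Oh(1)$.

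To pay for these edits, we assign potentials to the letters, so that a substitution costs roughly the difference of potentials. We then add a few unmatched letters of potential $\Theta(k)$. Such a letter costs $\Theta(k)$ anyway. At essentially the same price, it can take over the closing or opening half of a pair with slightly lower potential, whose other half takes over a further pair, and so on. Chains of this kind dismantle three peaks for free and collect the savings at their tops. At three places, they jump from one peak to another, and these jumps form the triangle. The layout of the three jumps is the one used for RNA folding in~\cite{ABV15}.

\subsubsection{Weighted Tree Edit Distance}
The reduction has three layers. First, we encode a triangle as the cheapest embedding of a star into a tree of size $\Oh(N)$. Like the reduction of~\cite{BGMW20}, this uses caterpillars, but it deletes no node of the star. That is essential, because a deletion would outweigh the small savings available. As in~\cite{HNS26}, a fourth vertex is encoded in a constant number of labels.

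Second, we concatenate $m$ such blocks, which differ in only $\Oh(1)$ labels. The alignment has to shift by one block somewhere, and the place of the shift selects the fourth vertex. This idea comes from the string lower bound of~\cite{CKW23}.

Third, we nest $q$ such sequences, one for each choice of the fifth vertex. Each can be aligned at cost $1$, but a selector with $\Oh(q)$ nodes forces one of them to be aligned the hard way. Only this layer needs asymmetric weights.

\section{Dyck Edit Distance}

\subsection{Preliminaries}
The alphabet $\Sigma=T\cup\rev T$ consists of opening and closing parentheses. The reverse complement of a string $U$ is denoted by $\rev U$. The value $\dyck^w(X)$ is the minimum cost of edits that make $X$ well-parenthesized.

A \emph{matching} $\M$ of $X$ is a set of disjoint, non-crossing pairs of positions. Its cost is the sum of $\dyck^w(X[i]X[j])$ over its pairs $(i,j)$, where $i<j$, plus the sum of $\dyck^w(X[i])$ over its unmatched positions. We use the following results.

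\begin{fact}[{\cite[Section 4]{DGHKS23}}]\label{fct:known}
For every weight function $w$, the value $\dyck^w(X)$ is the minimum cost of a matching of $X$. If $w$ is a skewmetric, then the following also hold.
\begin{enumerate}[label=(\alph*)]
\item For $x,y\in\Sigma$, we have $\dyck^w(x)=w(x,\eps)$ and $\dyck^w(xy)=\min_{z\in T\cup\{\eps\}}\big(w(x,z)+w(z,\rev y)\big)$.
\item Removing a substring $a\rev a$ with $a\in T$ does not change $\dyck^w(X)$.
\item In $\Oh(n+k^5)$ time, one can construct a string $X'$ of length $\Oh(k^4)$ with $\dyck^w_{\le k}(X')=\dyck^w_{\le k}(X)$.
\end{enumerate}
\end{fact}

By (a), we have $\dyck^w(xy)\ge w(x,\rev y)$, with equality if $x\in T$ or $y\in\rev T$. We assume that the oracle also provides the two-letter costs $\dyck^w(xy)$, which in general depend on the whole alphabet. Our reductions supply these costs too. If $|\Sigma|=\Oh(k^2)$, as in the instances of Theorem~\ref{thm:dyck}, they can alternatively be tabulated with one min-plus product within the time bounds of Theorem~\ref{thm:alg}.

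A pair is \emph{free} if it costs $0$, that is, if its letters form $a\rev a$ with $a\in T$. An \emph{edit} of $\M$ is a non-free pair or an unmatched position; each edit costs at least $1$. A fragment $X[i\dd j)$ is \emph{closed} if no pair of $\M$ has exactly one position in it. The \emph{height} $H(i)$ is the number of opening minus the number of closing parentheses in $X[0\dd i)$.

\begin{fact}\label{fct:height}
If $\M$ costs at most $k$, then at most $2k$ positions belong to edits, and every closed fragment $X[i\dd j)$ satisfies $H(p)\ge\max(H(i),H(j))-2k$ for all $p\in[i\dd j]$.
\end{fact}
\begin{proof}
There are at most $k$ edits, and removing their positions from a closed fragment leaves a well-parenthesized string.
\end{proof}

\subsection{Algorithm}
In this subsection, $X$ has length $n$ and contains no substring $a\rev a$ with $a\in T$. The \emph{natural pairs} of $X$ are those produced by the usual stack procedure when types are ignored. A \emph{trapezoid} $(a,L,d)$ is a maximal sequence of natural pairs of the form $(a,d-1),(a+1,d-2),\ldots,(a+L-1,d-L)$. Thus, $X[a\dd a+L)\in T^*$ and $X[d-L\dd d)\in\rev T^{*}$, and the fragment between them is balanced up to types.

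\begin{lemma}\label{lem:few}
If $\dyck^w(X)\le k$, then there are at most $4k$ trapezoids and at most $4k$ positions outside natural pairs.
\end{lemma}
\begin{proof}
Fix a matching of cost at most $k$. If a natural pair consists of adjacent positions, then these cannot form a free pair, and they cannot lie in two different free pairs because those would cross. Hence, the forest of natural pairs has at most $2k$ leaves. Each trapezoid ends at a leaf or at a branching node, so there are at most $4k$ trapezoids. The number of positions outside natural pairs is $(H(0)-\min H)+(H(n)-\min H)\le4k$ by Fact~\ref{fct:height}.
\end{proof}

Our only subroutine is the standard dynamic program restricted to a set of points $S\sub[0\dd n]$. Given initial values $D_0(i,j)$, define the \emph{closure} $D$ on $S$ by $D(i,i)=0$ and, for $i<j$ in $S$,
\[
D(i,j)=\min\begin{cases}
D_0(i,j),\\
D(i,p)+D(p,j)&\text{for }p\in S\cap(i\dd j),\\
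\dyck^w(X[i])&\text{if }j=i+1,\\
\dyck^w(X[i]X[j-1])+D(i+1,j-1)&\text{if }j\ge i+2\text{ and }i+1,j-1\in S.
\end{cases}
\]
The closure can be computed in $\Oh(|S|^3)$ time. Valiant's recursion~\cite{Val75}, in its min-plus form~\cite{Aku99,ZTZ11}, computes it in $\tOh(|S|^\mu)$ time. Indeed, the recursion evaluates the second line with min-plus products and finalizes $D(i,j)$ only after all entries for subintervals. At that moment, the other three lines take constant time.

For each trapezoid $(a,L,d)$ and each $\ell\in\{10k,20k,\ldots\}$ with $\ell\le L-10k$, we call the fragment $X[a+\ell\dd d-\ell)$ a \emph{cut}. Its \emph{window} consists of the points within distance $4k$ of either of its endpoints. We also treat $X$ as a cut, with window $\{0,n\}$. The cuts form a laminar family, and hence a tree rooted at $X$.

\begin{lemma}\label{lem:shadow}
Let $\M$ be a matching of cost at most $k$. For every cut $Z=X[p\dd q)$ other than $X$, there is a pair $(i,j-1)\in\M$ with $i\in[p\dd p+2k]$ and $j\in[q-4k\dd q+2k]$.
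\end{lemma}
\begin{proof}
Let $p=a+\ell$ and $q=d-\ell$ for a trapezoid $(a,L,d)$. Some position $i\in[p\dd p+2k]$ lies in a free pair $(i,j-1)$. The fragment $X[i\dd j)$ is closed, so Fact~\ref{fct:height} applies to it. If $j\le d-L$, then $j>a+L$ because $X[j-1]$ is closing, and so $H(j)\ge H(a+L)\ge H(i)+8k$, which is impossible. If $j\ge d$, then $H(d)=H(a)\le H(i)-10k$, which is impossible too. Hence, $H(j)=H(a)+d-j$, whereas $H(i)=H(a)+i-a$. These heights differ by at most $2k$, which gives the claimed range of $j$.
\end{proof}

\begin{proposition}\label{prp:alg}
The value $\dyck^w_{\le k}(X)$ can be computed in $\Oh(nk^2+k^6)$ time, and also in $\tOh(nk^{\mu-1}+k^{2\mu})$ time.
\end{proposition}
\begin{proof}
We return $\infty$ if a bound of Lemma~\ref{lem:few} fails. Otherwise, we process the cuts bottom-up. For a cut $Z$ with children $Z_1,\ldots,Z_r$, let $S_Z$ consist of the windows of $Z,Z_1,\ldots,Z_r$ and of all points of $Z$ that are not strictly inside a child. We compute the closure $D_Z$ on $S_Z$. The initial value $D_0(i,j)$ is $D_{Z_t}(i,j)$ if $i$ and $j$ both lie in the window of $Z_t$, and $\infty$ otherwise. We return $D_X(0,n)$ if it is at most $k$, and $\infty$ otherwise.

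\emph{Correctness.} Every finite value $D_Z(i,j)$ is the cost of a matching of $X[i\dd j)$, so the algorithm never underestimates. Conversely, let $\M$ be an optimal matching, of cost at most $k$. For each cut $Z\ne X$, let its \emph{shadow} $\tilde Z$ be a fragment $X[i\dd j)$ given by Lemma~\ref{lem:shadow}, and let $\tilde X=X$. We prove bottom-up that the value of $D_Z$ for $\tilde Z$ is at most the cost of $\M$ on $\tilde Z$.

The endpoints of a child are at distance at least $10k$ from those of $Z$, so $\tilde Z$ contains the shadows of all children. Call a point of $\tilde Z$ \emph{exposed} if it is not strictly inside any of these shadows. All exposed points belong to $S_Z$. We show by induction on $j-i$ that $D_Z(i,j)$ is at most the cost of $\M$ on $X[i\dd j)$ whenever this fragment is closed and $i,j$ are exposed. This is clear if the fragment is empty, a single letter, or the shadow of a child. Two cases remain.
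\begin{itemize}
\item Suppose that $(i,j-1)\in\M$. A child's shadow strictly containing $i+1$ would start at $i$, and hence be equal to $X[i\dd j)$. So $i+1$ is exposed, and so is $j-1$ by symmetry. The last line of the recurrence applies.
\item Otherwise, there is $p\in(i\dd j)$ such that $X[i\dd p)$ is closed. A child's shadow strictly containing $p$ would start at or after $i$, so its outer pair would leave $X[i\dd p)$. Hence, $p$ is exposed, and the second line of the recurrence applies.
\end{itemize}

\emph{Running time.} If $Z$ has a child in its own trapezoid, then $|S_Z|=\Oh(k)$. There are $\Oh(n/k)$ such cuts. By Lemma~\ref{lem:few}, there are $\Oh(k)$ other cuts, with $\Oh(k)$ children in total. Their sets $S_Z$ consist of $\Oh(k)$ windows, $\Oh(k)$ points per trapezoid, and $\Oh(k)$ further points. The total size of these sets is thus $\Oh(k^2)$. Summing the costs of the closures gives both bounds.
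\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Fact~\ref{fct:known}(c), and then apply Fact~\ref{fct:known}(b) exhaustively using a stack. The resulting string has length $\Oh(k^4)$. Proposition~\ref{prp:alg} processes it in $\Oh(k^6)$ or $\tOh(k^{3+\mu})$ time, because we may assume that $2\le\mu\le3$.
\end{proof}

\subsection{Lower Bound}
Fix an instance of minimum-weight triangle with parts $A,B,C$ of size $N$. We begin with a simple reduction that ignores the triangle inequality and shows the layout of the main one.

\begin{proposition}\label{prp:nonmetric}
Minimum-weight triangle reduces to computing $\dyck^w_{\le19}(X)$ for a string $X$ of length $\Oh(N)$ and a general weight function $w$.
\end{proposition}
\begin{proof}
For each part $V$, let $X_V$ be the concatenation of the strings $v_1v_2\rev{v_2}\,\rev{v_1}$ over $v\in V$, where $v_1,v_2$ are new opening parentheses. With six more new letters, let $X=X_A\,t_At'_A\,X_B\,t_Bt'_B\,X_C\,t_Ct'_C$. We \emph{allow} the pairs $(\rev{v_1},t_V)$ and $(\rev{v_2},t'_V)$ for $v\in V$, with value $0$. For $a\in A$, $b\in B$, and $c\in C$, we also allow $(a_2,b_1)$, $(b_2,c_1)$, and $(a_1,c_2)$, with the edge weights as values. For each allowed pair $(x,y)$ of value $e$, create a new $z\in T$ with $w(x,z)=1$ and $w(y,\rev z)=1+e/(3W+1)$. All other edits cost $20$.

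A matching of cost below $20$ covers all letters by free and allowed pairs. In each part, it pairs $t_V$ with some $\rev{v_1}$ and $t'_V$ with some $\rev{v'_2}$, and all other closing letters of $X_V$ are in free pairs. We have $v'=v$, since otherwise the free pair $v'_1\rev{v'_1}$ would enclose $\rev{v'_2}$. The six letters left over must then be paired along the triangle formed by the three chosen vertices. Conversely, every triangle yields such a matching. Hence, $\dyck^w(X)=18+\OPT/(3W+1)$.
\end{proof}

\paragraph{The String.}
We now turn to Theorem~\ref{thm:dyck}. Assume that $N=h^2$, duplicating vertices if necessary, and split every part into $h$ rows of $h$ vertices. Each vertex $v$ has four \emph{ports} $v_1,v_2,v_3,v_4$. Each row is represented by a \emph{peak}
\[
U\,t\,t'\,\rev U,\qquad\text{where }U=f_1f_2\cdot\prod_{v\text{ in the row}}(v_1v_2v_3v_4)\cdot f_3f_4 .
\]
The letters of $U$ and the two \emph{tips} $t,t'$ are distinct opening parentheses private to the peak. Let $X_V$ be the concatenation of the peaks of part $V$. Using twelve more opening parentheses, called \emph{terminals}, we define
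\[
X=\tau_{A,2}\,\tau_{A,1}\,s'_A\,s_A\cdot X_A\cdot\tau_{B,1}\,s'_B\,s_B\cdot X_B\cdot\tau_{B,4}\,s'_C\,s_C\cdot X_C\cdot\tau_{C,4}\,\tau_{C,3}.
\]
The following unordered pairs of letters are \emph{admissible}.
\begin{enumerate}[label=(P\arabic*)]
\item Within a peak: $tt'$, $f_4t$, and $f_3t'$; the pairs $v_1v_4$ and $v_2v_3$ for each vertex $v$; and, after splitting $\rev U$ into consecutive quadruples, the outer two and the inner two letters of each quadruple.
\item With terminals: $s_Vf_1$ and $s'_Vf_2$ for each peak of $X_V$; and $\tau_{V,i}v_i$ for each terminal $\tau_{V,i}$ and each $v\in V$.
\item Between parts: $a_4b_2$, $b_3c_1$, and $a_3c_2$ for all $a\in A$, $b\in B$, and $c\in C$.
\end{enumerate}

\paragraph{Potentials.}
Let $P=2h+4$, and let $P_A=P$, $P_B=2P$, and $P_C=3P$. In each peak of $X_V$, split $U$ into consecutive couples of letters, numbered $r=0,\ldots,2h+1$. Both letters of couple $r$ get the potential $\phi=(-1)^{r+1}(P_V-r)$. Thus, $v_1,v_2,f_3,f_4$ are positive, whereas $v_3,v_4,f_1,f_2$ are negative. Absolute values are at least $3$, decrease along $U$, and are larger in $C$ than in $B$ and larger in $B$ than in $A$.

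The tips have potential $-1$. The terminals $\tau_{A,1},\tau_{A,2},\tau_{B,1}$ have potential $-2$, and the other nine terminals have potential $4P$. Finally, $\phi(\rev x)=-\phi(x)$ and $\phi(\eps)=0$.

Call a pair of letters of $X$ \emph{tight} if it consists of two tips, or of a positive letter and a negative letter of strictly smaller absolute value. Inspecting (P1)--(P3) shows that every admissible pair is tight. If $xy$ is tight, then $\rev x\,\rev y$ is not.

\paragraph{Weights.}
Let $E=15h+18$ and $\delta=1/(E+1)$. We define a symmetric function $r$ with $r(x,y)=r(\rev x,\rev y)$ and values in $[1,2]$. It equals $1$ on the pairs in (P1) and (P2), and $1+e/(3W+1)$ on a pair in (P3) whose vertices are joined by an edge of weight $e$. It takes the same values on the complements of these pairs, and it equals $2$ elsewhere, including pairs with $\eps$. For distinct $x,y\in\Sigma\cup\{\eps\}$, set
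\[
w(x,y)=\max\big(1,|\phi(x)-\phi(y)|\big)+\delta\cdot r(x,\rev y).
\]
Each summand, taken to be $0$ for $x=y$, is a metric that is invariant under complementing both arguments. Hence, $w$ is a symmetric skewmetric.

To make the two-letter costs explicit, we add to $T$ one letter of each integer potential in $[-4P\dd4P]$. These letters do not occur in $X$, and $r=1$ whenever an argument is one of them or its complement. For $x\in\rev T$ and $y\in T$ occurring in $X$, the minimum in Fact~\ref{fct:known}(a) is then attained at such a letter and equals $\max(2,|\phi(x)+\phi(y)|)+2\delta$. In all other cases, $\dyck^w(xy)=w(x,\rev y)$.

\begin{lemma}\label{lem:dyck}
Let $\Psi=9(4P-2)+6h$. Then $\dyck^w(X)=\Psi+\delta\big(E+\OPT/(3W+1)\big)$.
\end{lemma}
\begin{proof}
Let $\psi(x)=\phi(x)-2$ for positive letters, $\psi(x)=\phi(x)+2$ for negative letters, and $\psi(\eps)=0$. Since $\psi(\rev x)=-\psi(x)$, the values of $\psi$ sum to $\Psi$ over the letters of $X$. View an unmatched letter $x$ as the edit $x\eps$, and define the \emph{slack} of an edit $xy$ as
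\[
\max\big(1,|\phi(x)+\phi(y)|\big)-\psi(x)-\psi(y).
\]
For integers $p,q\ge1$, the slack takes the following values.
\[
\begin{array}{c|ccccc}
(\phi(x),\phi(y))&(p,q)&(p,-q)&(-p,-q)&(p,0)&(-q,0)\\\hline
\text{slack}&4&\max(1,|p-q|)-(p-q)&2(p+q)-4&2&2q-2
\end{array}
\]
So the slack is a non-negative integer, and it vanishes exactly for tight pairs and unmatched tips. Every opening letter occurs once in $X$, before its complement, so no edit has $y=\rev x$. Consequently, every matching $\M$ satisfies
\begin{equation}\label{eq:cost}
\mathrm{cost}(\M)\ \ge\ \Psi+\sum_{\text{edits }xy}\big(\mathrm{slack}(xy)+\delta\cdot r(x,y)\big).
\end{equation}
Equality holds if all edits are admissible pairs, because these join two opening or two closing letters.

\emph{Upper bound.} Fix a triangle $a,b,c$. In each peak that contains none of these vertices, use all free pairs and the pair $tt'$. In the three remaining peaks, use the pairs of (P1) except for $tt'$ and those involving the ports of $a$, $b$, or $c$. So far, we have matched contiguous fragments of $X$ within themselves. Thirty letters remain. We list them in their order in $X$, with brackets showing how we pair them:
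\begin{gather*}
[\tau_{A,2}\,[\tau_{A,1}\,[s'_A\,[s_A\,f_1]\,f_2]\,a_1]\,a_2]\\
[a_3\ [a_4\,[\tau_{B,1}\,[s'_B\,[s_B\,f_1]\,f_2]\,b_1]\,b_2]\ \ [b_3\,[b_4\,\tau_{B,4}]\,[s'_C\,[s_C\,f_1]\,f_2]\,c_1]\ c_2]\\
[c_3\,[c_4\,\tau_{C,4}]\,\tau_{C,3}].
\end{gather*}
This matching is non-crossing, and all its edits are admissible. They cover the $12$ terminals, the $6h$ tips, and the $8h+8$ other letters of each of three peaks, that is, $2E$ letters in total. By~\eqref{eq:cost}, an optimal triangle yields the claimed cost.

\emph{Lower bound.} Let $\M$ be optimal. By the upper bound, the sum in~\eqref{eq:cost} is less than $\delta(E+1)=1$, so all slacks vanish. Hence, every positive letter is paired with a negative one, and every negative letter other than a tip is paired with a positive one. In any closed fragment, the number of tips paired with positive letters therefore equals the number of positive letters minus the number of negative letters other than tips.

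This difference is $9-3=6$ for $X$, and it is $0$ for a fragment enclosed by a free pair. So at least three peaks contain a tip paired with a positive letter, and none of these peaks contains a free pair. It follows that at least $2E$ letters belong to edits. On the other hand, the values $r(x,y)\ge1$ sum to less than $E+1$ over all edits. Thus, there are exactly $E$ edits, all of them are pairs with $r<2$, and every peak has either all of its free pairs or none. A tight pair with $r<2$ is admissible.

Call a port \emph{external} if it is paired according to (P2) or (P3). For each vertex $v$, the port $v_1$ is external if and only if $v_4$ is, and $v_2$ is external if and only if $v_3$ is. If $v_2$ and $v_3$ are external, then so are $v_1$ and $v_4$, because the pair $v_1v_4$ would enclose them.

The first ports in $A$, the first ports in $B$, and the fourth ports in $C$ can be external only by being paired with $\tau_{A,1}$, $\tau_{B,1}$, and $\tau_{C,4}$, respectively. These three terminals are all paired, so each part has exactly one vertex with external ports. Call these vertices $a,b,c$. The port $a_4$ is external, so it is paired with $b_2$. Then $b_3$ is external, so it is paired with $c_1$. Finally, $\tau_{A,2}$ is paired with $a_2$, so $a_3$ is external and paired with $c_2$. The values of $r$ thus sum to at least $E+\OPT/(3W+1)$.
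\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dyck}]
We have $|X|=3h(8h+10)+12=\Oh(N)$. By Lemma~\ref{lem:dyck}, the distance is less than $k=\Psi+1=\Oh(\sqrt N)$, and it determines $\OPT$. Each weight and each two-letter cost can be computed in constant time from the names of the letters and at most one edge weight.
\end{proof}

\section{Tree Edit Distance}

\subsection{Preliminaries}
Forests are ordered and labeled. We write $FG$ for the concatenation of forests, $a(F)$ for the tree with root label $a$ whose children form $F$, and $a$ for a single node. An \emph{alignment} of $F$ onto $G$ is a partial bijection between their nodes that preserves ancestry and left-to-right order in both directions~\cite{Tai79}. Aligned nodes labeled $a$ and $b$ cost $w(a,b)$, the other nodes of $F$ are deleted, and the other nodes of $G$ are inserted. The minimum total cost is $\ted^w(F,G)$.

A substitution is \emph{redundant} if $w(a,b)=w(a,\eps)+w(\eps,b)$. Removing it from an alignment does not change the cost, so we only consider alignments without redundant substitutions.

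\subsection{Combinatorial Foundations}\label{sec:gadget}
In this subsection, we fix an instance of minimum-weight $4$-clique with parts $I=[1\dd m]$ and $V_0,V_1,V_2$. Each of the last three parts is identified with $[1\dd N]$, where $N\ge\max(m,2)$.

\subsubsection{Stars and Hosts}
Let $L=4N+2$. For $i\in[0\dd m+1]$, define the \emph{star} $S_i=x_i(p_1\cdots p_L)$ and the \emph{host} $H_i$ as follows.

For $t\in\{0,1,2\}$, let $K_t$ consist of a downward path $g_{t,0},\ldots,g_{t,2N-2}$ in which every node but the last has a second child, which is a leaf to the right of the path. Thus, exactly $d$ leaves of $K_t$ lie outside the subtree of $g_{t,d}$, all to its right. The host has a node $e_1$ whose children form the forest
\[
z_{i,0}\,K_0\,z_{i,1}\,K_1\,z_{i,2}\,K_2 .
\]
For $a\in[2\dd N]$, it has a node $e_a$ with three children: a leaf, $e_{a-1}$, and another leaf. Its root is $e_N$. All nodes of $S_iH_i$ have distinct labels, and only the four labels $x_i,z_{i,0},z_{i,1},z_{i,2}$ depend on $i$.

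An \emph{embedding} of a star into a host is an alignment that deletes nothing. It maps the root to some node, and the leaves to pairwise incomparable proper descendants of that node, in left-to-right order. We define a penalty $\pi(u,v)$ for mapping a star node $u$ to a host node $v$. It has two ingredients.

The first ingredient rewards covering leaves. Let $\lambda$ be the number of leaves of a host, and let $\lambda(v)$ be the number of leaves in the subtree of $v$. Set $\mathrm{cov}(x_j,e_a)=\lambda-\lambda(e_a)$, and set $\mathrm{cov}(p_\ell,v)=\lambda(v)$ for $v\notin\{e_1,\ldots,e_N\}$. All other values of $\mathrm{cov}$ are $0$.

The second ingredient carries the edge weights. Let $V_3=V_0$. For $t\le2$, we say that the integer $t(N+1)+u$ \emph{names} the vertex $u\in V_t$. The integer $4(N+1)-u$ names the vertex $u\in V_3$.
\begin{itemize}
\item $\mathrm{wt}(p_\ell,z_{i,t})$ is the weight of the edge between $i\in I$ and the vertex of $V_t$ named by $\ell$. For $i\in\{0,m+1\}$, we use the vertex $1\in I$ instead of $i$.
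\item $\mathrm{wt}(p_\ell,g_{t,d})$ is the weight of the edge between the vertex of $V_t$ named by $\ell-1$ and the vertex of $V_{t+1}$ named by $\ell+d+1$.
\end{itemize}
If an integer does not name a vertex of the required part, the value is $R=6W+1$. All other values of $\mathrm{wt}$ are $0$. Finally, let $\pi=R\cdot(\lambda-\mathrm{cov})+\mathrm{wt}$, so that $0\le\pi\le R(\lambda+1)$.

\begin{lemma}\label{lem:embed}
Every embedding of a star into a host has total penalty at least $RL\lambda+\OPT$. For some $i\in I$, every star has an embedding into $H_i$ with exactly this penalty.
\end{lemma}
\begin{proof}
Call an embedding \emph{regular} if it maps the root to some $e_a$, maps no leaf to any of $e_1,\ldots,e_N$, and every host leaf below $e_a$ lies in the subtree of the image of some $p_\ell$. The values of $\mathrm{cov}$ sum to $\lambda$ for a regular embedding and to less than $\lambda$ for any other. An irregular embedding therefore has penalty at least $RL\lambda+R>RL\lambda+\OPT$. A regular one has penalty $RL\lambda$ plus the sum of its $\mathrm{wt}$ values.

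In a regular embedding into $H_i$, the images of $p_1,\ldots,p_L$ are, in order:
\begin{itemize}
\item the $a-1$ leaves to the left of $e_1$ below $e_a$;
\item for $t=0,1,2$, the leaf $z_{i,t}$, one node $g_{t,d_t}$, and the $d_t$ leaves of $K_t$ to its right;
\item the $a-1$ leaves to the right of $e_1$ below $e_a$.
\end{itemize}
Let $p_{\ell_t}$ be mapped to $z_{i,t}$, and let $\ell_3=\ell_2+d_2+2$. Then $\ell_0=a$ and $\ell_{t+1}=\ell_t+d_t+2$. Counting from the right gives $\ell_3=L+2-a=4(N+1)-a$. So $\ell_0$ and $\ell_3$ both name the vertex $a$.

If $\ell_1$ names some $b\in V_1$ and $\ell_2$ names some $c\in V_2$, then the $\mathrm{wt}$ values sum to the weight of the clique $i,a,b,c$. Otherwise, they sum to at least $R$. Every triple $a,b,c$ arises in this way, by taking $d_0=N-1+b-a$, $d_1=N-1+c-b$, and $d_2=2N-a-c$, all of which lie in $[0\dd2N-2]$.
\end{proof}

\subsubsection{Blocks and Slots}
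Let $B_i=S_iH_i$ be the $i$th \emph{block}. Give star labels the potential $\phi=1$ and host labels the potential $\phi=2$, and let $\phi(\eps)=0$. Every block has the same total potential $\Phi=\Theta(N)$. Let $\eta=1/((L+1)R(\lambda+1))$, so that $\eta(RL\lambda+\OPT)<1$. We define symmetric weights on the labels of the blocks:
\begin{itemize}
\item inserting or deleting a label $u$ costs $\phi(u)$;
\item a substitution between two star labels, or between two host labels, costs $1$;
\item a substitution between a star label $u$ and a host label $v$ costs $1+\eta\,\pi(u,v)$.
\end{itemize}
All these costs lie in $[1,2]$, so they form a metric. For $i\ne j$, we have $\ted^w(B_i,B_j)=4$, because the blocks have the same shape and exactly four labels of $B_i$ do not occur in $B_j$.

We add one more label $\sigma$ and call its nodes \emph{slots}. Inserting a slot costs $\Lambda=2\Phi+4m$, deleting it costs either $1$ or $\Lambda$, and all substitutions between $\sigma$ and other labels are redundant. Both choices give a quasimetric, and the second gives a metric. Define
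\[
U=B_0\,\sigma\,B_1\,\sigma\cdots B_{m-1}\,\sigma\qquad\text{and}\qquad M=B_m\,\sigma\,B_{m+1}\,\sigma .
\]

\begin{lemma}\label{lem:blocks}
For either deletion cost of $\sigma$, we have $\ted^w(\sigma U,UM)=2\Lambda-1+\eta(RL\lambda+\OPT)$.
\end{lemma}
\begin{proof}
The claimed value is less than $2\Lambda$. An alignment of cost less than $2\Lambda$ inserts at most one slot. Since $\sigma U$ has $m+1$ slots and $UM$ has $m+2$, it inserts exactly one slot and matches the others in order. Slots are top-level leaves, so the alignment splits at the matched slots. Suppose that the inserted slot is the one following $B_i$.

If $i\in\{0,m+1\}$, then two whole blocks are inserted, and each of the $m$ blocks of $\sigma U$ is aligned with a block of a different index. This costs at least $\Lambda+2\Phi+4m=2\Lambda$, a contradiction. So $i\in I$. Then $B_0$ is inserted, $m-1$ blocks are aligned with blocks of different indices at optimal cost $4$ each, and $B_{i-1}$ is aligned with $B_i\,\sigma B_{i+1}$.

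For a node $u$ of $B_{i-1}$ with image $u'$, where $u'=\eps$ if $u$ is deleted, define its \emph{excess} as $w(u,u')+\phi(u)-\phi(u')$. If $\xi$ is the total excess, then aligning $B_{i-1}$ with $B_i\,\sigma B_{i+1}$ costs $\Lambda+\Phi+\xi$. The whole alignment thus costs
\[
\Phi+4(m-1)+\Lambda+\Phi+\xi=2\Lambda-4+\xi ,
\]
and so $\xi<4$. The excess of a node is $0$ if it keeps its label, and $\eta\,\pi(u,u')$ if it is a star node mapped to a host node. In every other case, including deletion, it is at least $1$.

The three leaves $z_{i-1,t}$ cannot keep their labels, so they contribute at least $3$. Hence, every other node has excess less than $1$. The root $x_{i-1}$ cannot keep its label either, so it is mapped into a host. No leaf of its star is deleted, so the whole star is embedded in that host. Lemma~\ref{lem:embed} now gives $\xi\ge3+\eta(RL\lambda+\OPT)$.

For equality, take $i$ from Lemma~\ref{lem:embed}, embed $S_{i-1}$ optimally into $H_i$, and map $H_{i-1}$ onto $H_{i+1}$ with three substitutions.
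\end{proof}

\subsection{Reduction}
Consider an instance of minimum-weight $5$-clique with parts $J=[1\dd q]$, $I$, $V_0$, $V_1$, and $V_2$. Fixing $j\in J$ gives an instance of $4$-clique: for each $i\in I$ and $v\in V_0\cup V_1\cup V_2$, add the weight of $jv$ to the edge $iv$, and for $v\in V_0$ also add the weight of $ji$. Let $\OPT_j$ be its optimum, so that $\OPT=\min_j\OPT_j$.

We apply Section~\ref{sec:gadget} to each of these instances, with the common weight bound $3W$, disjoint sets of labels, and slots of deletion cost $1$. This yields \emph{gadgets} $\sigma_j,U_j,M_j$. The value $\Delta_j=\ted^w(\sigma_jU_j,U_jM_j)$ is the same increasing function of $\OPT_j$ for every $j$. Notice that $\sigma_jU_jM_j$ and $U_jM_j$ are at distance only $1$. It remains to force the expensive alignment of $\sigma_jU_j$ onto $U_jM_j$ in exactly one gadget.

\paragraph{The Selector.}
We use the \emph{control labels} $y_j,s,\rho$ in $F$ and $v^*_j,v^1_j,v^0_j,\alpha,\beta$ in $G$. Let
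\[
P=\rho(s\,\rho\,\rho)\qquad\text{and}\qquad Q=\beta(\alpha).
\]
Starting from $F_{q+1}=P$ and $G_{q+1}=\alpha\,Q$, define, for $j=q,\ldots,1$,
\begin{align*}
F_j&=P\cdot y_j\big(F_{j+1}\cdot\sigma_jU_j\big)\cdot M_j,\\
G_j&=v^*_j\Big(\alpha\cdot v^1_j\big(Q\cdot v^0_j(G_{j+1}\cdot U_j)\big)\cdot M_j\Big).
\end{align*}
Let $F=F_1$ and $G=Q\cdot G_1$. The following edits of control labels are available.
\begin{itemize}
\item Changing $y_j$ to any of $v^*_j,v^1_j,v^0_j$, changing $s$ to $\alpha$, and changing $\rho$ to $\beta$ cost $2$ each.
\item Deleting $\rho$ and inserting any of $\alpha,v^*_j,v^1_j,v^0_j$ cost $1$ each.
\end{itemize}
For now, all other insertions and deletions of control labels cost $\infty$. All other substitutions that involve a control label or two different gadgets are redundant.

This function $w$ is a quasimetric, because it is the shortest-path function of the directed graph formed by the listed edits and the edits within gadgets. Indeed, the gadgets meet each other and the control labels only at $\eps$. Moreover, the control labels of $F$ have no incoming edges, and those of $G$ have no outgoing edges.

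\begin{lemma}\label{lem:selector}
If $F$ and $G$ have $\Gamma$ control nodes in total, then
\[
\ted^w(F,G)=\Gamma+(q-1)+(2\Phi+2)+\min_{j\in J}\Delta_j .
\]
\end{lemma}
\begin{proof}
Consider an alignment of finite cost. Every edit of control nodes costs as much as the number of nodes it involves, so these edits cost exactly $\Gamma$ in total. Each $y_j$ is aligned with $v_j^{\theta_j}$ for some \emph{state} $\theta_j\in\{*,1,0\}$. Set $\theta_0=1$ and $\theta_{q+1}=0$.

In preorder, the nodes $y_1,\ldots,y_q$ separate the $q+1$ copies of $P$. Their images split the nodes of $G$ labeled $\alpha$ or $\beta$ into $q+1$ \emph{zones}, and the $j$th copy of $P$ can be aligned only with the $j$th zone. This zone is the concatenation of a left part determined by $\theta_{j-1}$ and a right part determined by $\theta_j$:
\[
\begin{array}{c|ccc}
\text{state}&*&1&0\\\hline
\text{left part}&\alpha Q&Q&\text{empty}\\
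\text{right part}&\text{empty}&\alpha&\alpha Q
\end{array}
\]
The node $s$ of $P$ must be aligned with an $\alpha$, and every $\beta$ of the zone must be aligned with a $\rho$.

\emph{Lower bound.} We claim that $(\theta_{j-1},\theta_j)\ne(1,0)$. Otherwise, the zone is $Q\,\alpha\,Q$. Its two nodes $\beta$ are incomparable, so they are aligned with the two leaves $\rho$ of $P$. The image of $s$ must then lie to the left of the first $\beta$, but the zone has no node there. Since $\theta_0=1$ and $\theta_{q+1}=0$, it follows that $\theta_j=*$ for some $j\in J$.

For this $j$, all nodes of the $j$th gadget in $G$ lie below the image of $y_j$. The copy of $M_j$ in $F$ lies outside the subtree of $y_j$, so it is deleted at cost $2\Phi+2$. The rest of the gadget costs at least $\Delta_j$. Each other gadget has one more node in $F$ than in $G$, so it costs at least $1$.

\emph{Upper bound.} Choose $j$ minimizing $\Delta_j$. Use the state $1$ before $j$, the state $*$ at $j$, and the state $0$ after $j$. Every zone is then one of $Q\alpha$, $Q$, $\alpha Q\alpha Q$, and $\alpha Q$. In the first two cases, align the root of $P$ with $\beta$, and $s$ with the child of $\beta$. In the last two cases, align $s$ with the first $\alpha$, and leaves $\rho$ with the nodes $\beta$.

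For $i\ne j$, the forest $U_i$ lies below $y_i$ in $F$ and below its image in $G$, whereas $M_i$ lies to the right of these nodes. We can thus delete the extra $\sigma_i$ and match the rest of the gadget perfectly. In the $j$th gadget, delete $M_j$ from $F$ and align $\sigma_jU_j$ optimally with $U_jM_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
The forests $F$ and $G$ have $\Theta(qmN)$ nodes. By Lemmas~\ref{lem:blocks} and~\ref{lem:selector}, their distance determines $\OPT$ and is less than $k=\Gamma+q+2\Phi+1+2\Lambda=\Theta(N)$. To remove the infinite weights, replace $w$ by $\min(w,k+1)$. This preserves the triangle inequality and does not change the cost of any alignment of cost at most $k$. After the values $\lambda(v)$ have been computed, each weight can be evaluated in constant time.

If $q=1$, we omit the selector and output the forests $\sigma U$ and $UM$ of Lemma~\ref{lem:blocks}, with slots of deletion cost $\Lambda$. The weight function is then a metric.
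\end{proof}

\end{document}
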